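\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lab}{lab}

\begin{document}
\title{The least genus of a graph of systoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanki and Gadgil proved that a fat graph is an essential systolic graph of a closed hyperbolic surface exactly when it is combinatorially admissible. We determine how large the surface must be.

A combinatorially admissible graph with $n$ edges occurs in every genus $g\geq\exp((\log n)^{Cn})$. The same bound on the least genus holds for all systolic graphs, essential or not. It is optimal up to the value of $C$, and the examples showing this answer a question of Sanki and Gadgil on geometric obstructions.

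We also show that once complementary discs are allowed, recognizing systolic graphs is NP-hard.
\end{abstract}

\maketitle

\section{Introduction}

The shortest closed geodesics of a closed oriented hyperbolic surface are its \emph{systoles}. They are simple, and their union is a fat graph, the \emph{systolic graph} of the surface. This graph is \emph{essential} if none of its complementary regions is a disc.

The systoles can be read off from the fat graph as its \emph{standard cycles}, the cycles that go straight through each vertex. A fat graph is \emph{combinatorially admissible} if its edges can be given positive lengths so that the standard cycles have length $1$ and all other cycles are longer. The main theorem of Sanki and Gadgil \cite{SG} states that the essential systolic graphs are exactly the combinatorially admissible ones. It gives no bound on the genus, and it does not cover graphs with complementary discs. We therefore consider the following.

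\begin{question}
In which genera does a given systolic graph occur?
\end{question}

\subsection*{Realization in every large genus}

Our first result makes the theorem of \cite{SG} effective, with a bound that does not need the graph to be essential.

\begin{theorem}\label{T:upper}
There is an absolute constant $C$ with the following property. Let $\Gamma$ be a fat graph with at most $n$ edges, where $n\geq3$, and let $g\geq\exp\big((\log n)^{Cn}\big)$ be an integer.
\begin{enumerate}
\item If $\Gamma$ is combinatorially admissible, then it is the essential systolic graph of a closed hyperbolic surface of genus $g$.
\item Suppose $\Gamma$ is the systolic graph, essential or not, of a closed hyperbolic surface $S$. If all complementary regions are discs or annuli, then $S$ has genus at most $n$. Otherwise $\Gamma$ is also the systolic graph of a closed hyperbolic surface of genus $g$.
\end{enumerate}
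\end{theorem}

The main step is to find a free basis for the fundamental group of a bordered surface in which all short geodesics have word length $O(\log n)$. Being a realization of $\Gamma$ is then certified by polynomials of degree $O(\log n)$ in $O(n)$ variables.

\subsection*{Geometric obstructions}

At the end of \cite{SG} it is asked whether an admissible fat graph can embed topologically in a surface and yet fail to be a systolic graph of that surface. We show that this happens over a range of genera as long as Theorem~\ref{T:upper} allows.

\begin{theorem}\label{T:lower}
There is $c>0$ such that for every large $n$ some connected, combinatorially admissible fat graph $\Gamma$ with at most $n$ edges has the following properties.
\begin{enumerate}
\item It embeds, without complementary discs, in the closed surface of each genus $g>n/2$.
\item It is not the systolic graph, essential or not, of any closed hyperbolic surface of genus at most $\exp\big((\log n)^{cn}\big)$.
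\end{enumerate}
\end{theorem}

Let $G(n)$ be the least integer such that every systolic graph with at most $n$ edges occurs in some genus at most $G(n)$. The two theorems give
\[
\log\log G(n)\asymp n\log\log n ,
\]
and the same holds if only essential graphs are considered. The factor $\log\log n$ in the lower bound comes from the determinants of systems of paths in trivalent graphs of large girth.

\subsection*{Graphs that are not essential}

Combinatorial admissibility is a linear programming problem, and can be tested in polynomial time (Section~\ref{S:hard}). Unless $\mathrm{P}=\mathrm{NP}$, no such test describes all systolic graphs.

\begin{theorem}\label{T:hard}
Deciding whether a fat graph is the systolic graph of some closed hyperbolic surface is NP-hard, and indeed hard for the existential theory of the reals.
\end{theorem}

The closest earlier work is \cite{SG}, and we follow its plan of first building a bordered surface and then capping it. We know of no earlier general bound for the least genus. Sanki \cite{Sa} found the least genus for essential isometric embeddings of rescaled metric graphs, with no condition on systoles, and Dey \cite{Dey} studies systolic embeddings in translation surfaces. Surfaces with special families of short geodesics are constructed in \cite{FB,Pe,PW}. Our caps use surfaces of logarithmic systole in every large genus \cite{Cai,KS,LP}. The lower bound has analogues in the ill-conditioned $0$--$1$ matrices of Alon and V\~u \cite{AV}, and in the graphs of \cite{BBW} whose shortest paths force exponentially large weights. Erickson \cite{Er} used stretchability of pseudolines, as we do, to prove hardness of a problem about curves.

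Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

\section{Fat graphs and frames}

A \emph{fat graph} is a finite graph with a cyclic order on the half-edges at each vertex. All valences are even. A component may be a circle, which counts as one edge. Vertices of valence two are only markers, and are erased at the end of a construction. A \emph{cycle} is a simple closed path. It is \emph{standard} if it uses a pair of opposite half-edges at each of its vertices. As in \cite{SG}, the graph is assumed to be the union of its standard cycles. An \emph{admissible metric} is an assignment of positive lengths to the edges for which standard cycles have length $1$ and all other cycles have length greater than $1$.

Whenever we attach circles to each other, we choose the cyclic orders so that each circle is a standard cycle. A \emph{pendant loop} is a new circle attached at a single interior point of an edge. It creates no cycle except itself, so it does not affect combinatorial admissibility.

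The following device lets us impose linear inequalities on admissible metrics.

\begin{definition}
A \emph{frame} is a fat graph $\Gamma_0$ with an admissible metric $|\cdot|$, called the \emph{base metric}, together with
\begin{enumerate}
\item a set $\mathcal P$ of paths of base length $\frac12$, none contained in a standard cycle;
\item a set of \emph{links}, which are pairs $(I,J)$ of distinct edges with $|I|+|J|=1$.
\end{enumerate}
A \emph{solution} is an assignment $\ell$ of positive lengths to the edges such that standard cycles have length $1$, $\ell(P)>\frac12$ for $P\in\mathcal P$, and every link has positive \emph{slack} $\ell(I)+\ell(J)-1$. The \emph{size} of the frame is the total number of edges, links and paths in $\mathcal P$.
\end{definition}

We associate a fat graph $\Gamma$ to a frame in two steps.

\subsection*{Chains} For each link $(I,J)$ take three new circles, the $i$th consisting of edges $A_i,B_i$ of base lengths $|J|,|I|$. In each of the four pairs
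\[
(I,A_1),\quad (B_1,A_2),\quad (B_2,A_3),\quad (B_3,J)
\]
identify the midpoints of the two edges. Matching the two halves of the first edge with the two halves of the second gives two \emph{junction paths} of base length $\frac12$. If $\ell$ gives every circle length $1$, the eight junction paths $Q$ of the link satisfy
\begin{equation}\label{E:slack}
\sum_Q\big(\ell(Q)-\tfrac12\big)=\ell(I)+\ell(J)-1 .
\end{equation}
Call the resulting graph $\Gamma_1$, and let $\mathcal P_1$ consist of $\mathcal P$ and all junction paths.

\subsection*{Bridges} For each $P\in\mathcal P_1$ attach a new circle, its \emph{bridge}, at the two ends of $P$. Give both halves of the bridge base length $\frac12$. The two cycles formed by $P$ and a half of its bridge are called \emph{test cycles}. They are non-standard. The resulting graph is $\Gamma$, and its number of edges is at most a constant times the size of the frame.

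\begin{lemma}\label{L:frame}
\begin{enumerate}
\item Suppose a metric $\ell$ on $\Gamma$ gives the standard cycles length $1$ and the test cycles length greater than $1$. Then it restricts to a solution. Moreover, for each junction path $Q$, the number $\ell(Q)-\frac12$ is positive and less than the slack of its link.
\item If the frame has solutions arbitrarily close to the base metric, then $\Gamma$ is combinatorially admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
One half of each bridge has length at most $\frac12$, so $\ell(P)>\frac12$ for all $P\in\mathcal P_1$. With \eqref{E:slack} this gives (1).

For (2), we first show that the only cycles of base length at most $1$ are the standard cycles and the test cycles. A non-standard cycle of $\Gamma_1$ either lies in $\Gamma_0$ or runs through a whole chain, and in the latter case it has length at least $\frac32$. So the base metric is admissible on $\Gamma_1$.

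It follows that each $P\in\mathcal P_1$ is the only path of length at most $\frac12$ in $\Gamma_1$ between its ends. Indeed, a second one would form with $P$ a standard cycle containing $P$. In particular, different bridges have different pairs of ends. A cycle using halves of two different bridges therefore has length greater than $1$. A cycle using exactly one half of one bridge has length greater than $1$ unless it is a test cycle.

Now take a solution close to the base metric. Choose the lengths of the $A_i$ and $B_i$ so that the slack of each link is shared equally among its four pairs. Put the identified points at the true midpoints, and give the halves of bridges length $\frac12$. All test cycles now have length greater than $1$. The other non-standard cycles still do, by continuity.
\end{proof}

\section{Trivalent graphs of large girth}\label{S:girth}

In this section we construct a small system of linear inequalities that is only barely solvable. Let $d$ be a large integer. By \cite{ES} there is a trivalent graph $H$ of girth at least $2d+3$ with $N\leq2^{2d+5}$ edges. Put $m=\lfloor N/12\rfloor$, and note that $m\to\infty$ with $d$.

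\begin{lemma}\label{L:paths}
There are paths $P_1,\dots,P_m$ in $H$, each with $d$ edges, and distinct edges $f_1,\dots,f_m$ with the following property. The matrix $A$ with $A_{ij}=1$ if $f_j\in P_i$, and $A_{ij}=0$ otherwise, satisfies $|\det A|\geq d^{m/4}$.
\end{lemma}

\begin{proof}
Let $P$ be a uniformly random path with $d$ edges, with indicator vector $v_P\in\R^N$, and put $\Phi=\mathbb E[v_Pv_P^T]$. Each edge $e$ lies on $P$ with probability $d/N$. For $1\leq j<d$ there are $2^{j+1}$ edges $f$ that can lie $j$ steps from $e$ on a path. By the girth condition, each of them has $\Pr(e,f\in P)\leq2^{-j}d/N$. Hence
\[
\sum_{e,f}\Phi_{ef}^2\leq N\frac{d^2}{N^2}\Big(1+\sum_{j\geq1}2^{j+1}4^{-j}\Big)=\frac{3d^2}{N}.
\]
Let $\Pi$ be the orthogonal projection onto a subspace of dimension at most $N/12$. The Cauchy--Schwarz inequality gives $\mathbb E\|\Pi v_P\|^2=\tr(\Phi\Pi)\leq d/2$. As $\|v_P\|^2=d$, some $v_P$ has squared distance at least $d/2$ from the subspace.

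Choosing paths one at a time, we obtain $m$ indicator vectors with Gram determinant at least $(d/2)^m$. By the Cauchy--Binet formula, some $m\times m$ minor has square at least $2^{-N}(d/2)^m\geq(d/2^{25})^m$. This is at least $d^{m/2}$ for large $d$.
\end{proof}

Next we turn the large determinant of $A^k$ into a single large denominator. Let $e_1$ be the first standard basis vector of $\Z^m$.

\begin{lemma}\label{L:order}
Let $k\geq m^5$. There are an invertible $m\times m$ matrix $B$ with entries in $\{0,1,\dots,m^2\}$ and an integer $1\leq t\leq m^4$ such that, for $M=A^kB$, the matrix $t-M$ is invertible and $e_1$ has order at least $d^{km/5}$ in $\Z^m/(t-M)\Z^m$.
\end{lemma}

\begin{proof}
The expression $\det B\cdot\det(e_1,Me_1,\dots,M^{m-1}e_1)$ is a polynomial of degree at most $m^2$ in the entries of $B$. It is not identically zero, because $M$ ranges over all real matrices as $B$ does. So it is non-zero for some $B$ with entries in $\{0,\dots,m^2\}$. Fix this $B$, and put $R=|\det(e_1,\dots,M^{m-1}e_1)|$. Since $\|M\|\leq m^{k+3}\leq m^{2k}$, we have $1\leq R\leq m^{km^2}$.

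Let $f$ be the characteristic polynomial of $M$, so that $|f(0)|\geq d^{km/4}$. Put $T=m^4$. For $1\leq t\leq T$, let $u_t$ be the index of $(t-M)\Z^m+\Z e_1$ in $\Z^m$. This subgroup contains every $M^je_1$, so $u_t$ divides $R$. Also $u_t$ divides $f(t)$, and if $f(t)\neq0$ then the order of $e_1$ is $|f(t)|/u_t$.

As $f$ is monic of degree $m$, for distinct $t_0,\dots,t_m\in\{1,\dots,T\}$ we have
\[
1=\sum_i\frac{f(t_i)}{\prod_{j\neq i}(t_i-t_j)} .
\]
Each denominator divides $T!$, so $\gcd(f(t_0),\dots,f(t_m))$ divides $T!$. Thus a given prime divides $u_t$ to a higher power than it divides $T!$ for at most $m$ values of $t$. It follows that $\prod_tu_t$ divides $R^m(T!)^T$.

Discard the at most $m$ values of $t$ at distance less than $\frac12$ from a root of $f$. At least $T/2$ values remain, and one of them has
\[
u_t\leq R^{2m/T}(T!)^2\leq m^{2k/m}\,m^{8m^4}\leq2^{10k}.
\]
For this $t$, every root $\zeta$ of $f$ satisfies $|\zeta|\leq(2T+1)|t-\zeta|$. Hence $|f(t)|\geq(2T+1)^{-m}|f(0)|\geq2^{-k}d^{km/4}$. The order of $e_1$ is therefore at least $2^{-11k}d^{km/4}\geq d^{km/5}$.
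\end{proof}

Call a linear form \emph{short} if it is a sum of at most three terms $\pm x$, where the $x$ are unknowns, possibly repeated. A \emph{block} is a list of $m$ forms
\[
\varepsilon_i\Big(z_i-\sum_jA_{ij}x_j\Big),\qquad \varepsilon_i=\pm1,\quad 1\leq i\leq m,
\]
where the $x_j$ and $z_i$ are unknowns.

\begin{proposition}\label{P:system}
For $k\geq m^5$ there is a solvable system of inequalities $E>0$ in $O(km)$ unknowns, whose forms $E$ make up $k$ blocks and $O(km)$ short forms, with the following property. There are unknowns $\tau$ and $y_0$ such that $\tau>0$ is one of the inequalities, and every solution has $\tau\leq d^{-km/5}|y_0|$.
\end{proposition}

\begin{proof}
We first build a system of equations. Start with unknowns $y_0$ and $y=(y_1,\dots,y_m)$. Compute $By$ and $ty$ by repeated addition, introducing one new unknown and one short equation for each addition. Compute $My=A^k(By)$ using $k$ blocks, each with $m$ new unknowns. Finally impose the $m$ short equations $ty-My-y_0e_1=0$. At most $3m^5$ short equations have been used.

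There is one more unknown than there are equations, and the solutions form a line. So the equations are linearly independent. Let $w$ be the primitive integer solution whose $y_0$-coordinate $w_0$ is positive. Lemma~\ref{L:order} gives $w_0\geq d^{km/5}$.

Choose an integer vector $b$ with $b\cdot w=1$. The coefficient vectors $E_i$ of the equations span $w^\perp$, so $b=w/\|w\|^2+\sum\beta_iE_i$ with $\beta_i\in\R$. Subtracting $\sum\lfloor\beta_i\rfloor E_i$, as in Babai's rounding \cite{Ba}, we may assume that
\[
|b_j|\leq1+\sum_i|E_{ij}|\leq 9m^5+m+2\leq10k .
\]
Write $x$ for the vector of all unknowns so far. Then
\[
b\cdot x=\sum_{a=1}^{10k}s_a,\qquad s_a=\sum_{j:\,|b_j|\geq a}\operatorname{sign}(b_j)\,x_j .
\]
The sums $s_a$ are nested. So $b\cdot x$ can be computed with $O(km)$ further short equations, each defining a new unknown. Let $\tau$ be the unknown that equals $b\cdot x$.

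The enlarged system $\{E_i=0\}$ is again independent, and its solutions form a line on which $\tau=y_0/w_0$. Hence $\tau-y_0/w_0=\sum\mu_iE_i$ as linear forms, for some $\mu_i\in\R$. Change the signs of the $E_i$ so that all $\mu_i\leq0$. The forms $E_i$ and $\tau$ are independent, so the inequalities $E_i>0$ and $\tau>0$ have a common solution. Every such solution has $\tau\leq y_0/w_0$.
\end{proof}

\section{Barely admissible fat graphs}

We now encode Proposition~\ref{P:system} in a frame of size $O(km)$. Although a block form can have many terms, it will cost only a bounded number of new edges.

\begin{proposition}\label{P:barely}
For every large $n$ there is a connected, combinatorially admissible fat graph with at most $n$ edges whose thickening has one boundary component, and which has the following property. It contains a path $Q$, made of two arcs of standard cycles, and a standard cycle meeting $Q$ exactly in its two ends, such that every admissible metric satisfies
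\[
\tfrac12<\ell(Q)<\tfrac12+(\log n)^{-cn}.
\]
\end{proposition}

\begin{proof}
Put $p=d+1$ and $\delta=1/(2p)$.

\subsection*{A labelled graph} We construct a graph $K$ in which each edge $e$ has a label $\lab(e)$, which is either $0$ or $\pm x$ for an unknown $x$. Each form of the system will be the sum of the labels along a path with $p$ edges. These paths make up $\mathcal P$.

For each block and each sign $\varepsilon$, take a copy of $H$. Label $f_j$ by $-\varepsilon x_j$ and the other edges by $0$. For each $i$ with $\varepsilon_i=\varepsilon$, extend $P_i$ by a new pendant edge labelled $\varepsilon z_i$.

For the short forms, take a single path of $p-3$ edges labelled $0$. At one fixed end of it attach a branch of three edges for each short form, labelled by the terms of the form and, if necessary, by zeros.

The disjoint union $K$ of these graphs has $O(km)$ edges and girth greater than $2p$.

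\subsection*{The frame} The standard cycles of $\Gamma_0$ are the following circles. They are disjoint, except that those of the first kind meet at the vertices of $K$.
\begin{itemize}
\item For each edge $e$ of $K$, a circle made of $e$ and a new edge $\bar e$, of base lengths $\delta$ and $1-\delta$.
\item For each unknown $x$, and for one dummy unknown $o$, a circle with edges $I_{+x},I_{-x},J_x$ of base lengths $\delta,\delta,1-2\delta$.
\item A circle with edges $W,\bar W$ of base lengths $2\delta,1-2\delta$.
\item A circle with edges $W_1,\dots,W_p$, each of base length $2\delta$.
\end{itemize}
A cycle in $K$ has base length greater than $2p\delta=1$. A non-standard cycle using some $\bar e$ has base length at least $1+\delta$. So the base metric is admissible. The links are
\begin{itemize}
\item $(\bar e,I_{\lab(e)})$ if $\lab(e)\neq0$, and both $(\bar e,I_{+o})$ and $(\bar e,I_{-o})$ if $\lab(e)=0$;
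\item all pairs $(J_x,W)$ and $(\bar W,W_j)$.
\end{itemize}
Let $\Gamma$ be the fat graph of this frame. It is connected and has $O(km)$ edges.

\subsection*{Admissibility} Take a solution of the linear system, scaled to be as small as we please, and put $o=0$. For $\eta>0$ set
\begin{gather*}
\ell(W_j)=2\delta,\qquad \ell(W)=2\delta-\eta,\\
\ell(I_{\pm x})=\delta\pm x-\eta,\qquad \ell(e)=\delta+\lab(e)-2\eta .
\end{gather*}
The remaining lengths are fixed by giving each circle length $1$. Every link has slack $\eta$. The path representing a form $E$ has length $\frac12+E-2p\eta$, which exceeds $\frac12$ for small $\eta$. By Lemma~\ref{L:frame}(2), $\Gamma$ is combinatorially admissible.

\subsection*{A link with small slack} Let $\ell$ be any admissible metric on $\Gamma$. It restricts to a solution of the frame, so the links give
\[
\ell(I_{+x})+\ell(I_{-x})<\ell(W)<\min_j\ell(W_j)\leq2\delta .
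\]
Give each unknown the value $x=\frac12\big(\ell(I_{+x})-\ell(I_{-x})\big)$. Then $|x|<1$ and $\ell(I_{\pm x})<\delta\pm x$. The links of $\bar e$ now give $\ell(e)<\delta+\lab(e)$ for all $e$. For the label $0$ this uses both links, since $\min\ell(I_{\pm o})<\delta$.

Each path in $\mathcal P$ has length greater than $\frac12=p\delta$, so the sum of its labels is positive. Thus our values solve the linear system, and $\tau\leq d^{-km/5}$.

On the path representing the form $\tau$, one edge $e$ is labelled $+\tau$. The others are labelled $0$ and so are shorter than $\delta$. Hence $\ell(e)>\delta$, and the link $(\bar e,I_{+\tau})$ has slack
\[
\ell(I_{+\tau})-\ell(e)<\tau\leq d^{-km/5}.
\]
Let $Q$ be a junction path of this link. Its bridge is the required standard cycle, and Lemma~\ref{L:frame}(1) gives $\frac12<\ell(Q)<\frac12+d^{-km/5}$.

\subsection*{Conclusion} If the thickening of a connected fat graph has more than one boundary component, then some edge has different components on its two sides. A pendant loop on that edge joins them by a band. So $O(km)$ pendant loops leave a single boundary component.

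The final graph has at most $Ckm$ edges. Take $d=\lfloor\frac1{20}\log_2n\rfloor$ and $k=\lfloor n/(Cm)\rfloor$. Then $m=O(n^{1/10})$, so $k\geq m^5$ for large $n$, and $d^{km/5}\geq(\log n)^{cn}$.
\end{proof}

\section{Cutting a bordered surface}

We turn to the upper bound. An \emph{orthogeodesic} is a geodesic arc that meets the boundary perpendicularly at both ends. The random selection in the next proof is the familiar randomized rounding of a fractional set of edges meeting all cycles.

\begin{lemma}\label{L:cut}
Let $\Sigma$ be a compact connected hyperbolic surface with non-empty geodesic boundary and $\chi(\Sigma)\geq-n$, where $n\geq3$. Suppose all its closed geodesics have length at least $L\geq30n^2$. Then there is a family $F$ of disjoint simple orthogeodesics, cutting $\Sigma$ into one disc, such that every geodesic segment of length at most $L$ transverse to $F$ meets $F$ at most
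\[
q=\lfloor80\log(4n)\rfloor+8
\]
times.
\end{lemma}

\begin{proof}
Every point is within $\log(2n+2)$ of the boundary. Otherwise $\Sigma$ would contain an embedded disc of that radius, whose area exceeds $2\pi n$.

Take the orthogeodesics dual to the cut locus of $\partial\Sigma$, and complete them by diagonals to a decomposition into right-angled hexagons (\cite{BE}; see also \cite{Ab}). Each arc is homotopic to a union of two shortest paths from a point to the boundary. So each has length at most $2\log(2n+2)\leq2n$.

Let $G$ be the dual trivalent graph, whose edges we identify with the arcs. It has at most $2n$ vertices. In each hexagon, the distances between the midpoints of its three arcs satisfy the triangle inequality. They are therefore the pairwise sums of three non-negative numbers, one for each arc. The \emph{weight} $x_\alpha$ of an arc $\alpha$ is the sum of the numbers it receives from its two sides.

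The weight of a cycle of $G$ is the length of an essential broken geodesic through midpoints, so it is at least $L$. Call a path in $G$ \emph{light} if it has weight less than $L/2$. A light path is determined by its ends, so there are at most $4n^2$ of them.

Put $\Lambda=\log(4n)$. Select each arc $\alpha$ independently with probability $\min(1,16\Lambda x_\alpha/L)$. A path of weight at least $L/4$ has no selected edge with probability at most $e^{-4\Lambda}$. The number $X$ of selected edges on a light path satisfies $\mathbb E\,2^X\leq e^{8\Lambda}$, so $\Pr(X\geq20\Lambda)\leq e^{-4\Lambda}$. Since $8n^2e^{-4\Lambda}<1$, there is a selection in which
\begin{itemize}
\item all arcs of weight at least $L/4$ are selected;
\item every light path of weight at least $L/4$ has a selected edge;
\item every light path has fewer than $20\Lambda$ selected edges.
\end{itemize}
The first two conditions show that every cycle has a selected edge. Extend the unselected edges to a spanning tree, and let $F$ consist of the arcs outside this tree. Then $F$ cuts $\Sigma$ into one disc, and all arcs of $F$ are selected.

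Consider a geodesic segment of length at most $L/4$ that meets arcs $\alpha_0,\dots,\alpha_j$ transversally, in this order. The hexagons are convex, so this walk in $G$ does not backtrack. Moving each crossing point to the midpoint of its arc shows that $\alpha_1,\dots,\alpha_{i-1}$ has weight at most $L/4+2ni$. For $i\leq2n+1$ this is less than $L/2$, so this part of the walk contains no cycle and is a light path. A path in $G$ has fewer than $2n$ edges. Hence $j\leq2n$, and $\alpha_1,\dots,\alpha_{j-1}$ is light. The segment therefore meets $F$ fewer than $20\Lambda+2$ times. A segment of length at most $L$ is a union of four such segments.
\end{proof}

\section{Realization on surfaces with boundary}

In this section and the next, $\Gamma$ has at most $n$ edges and $n\geq3$.

\begin{definition}
A \emph{bordered realization} of $\Gamma$ with systole $L$ is a finite disjoint union $\Sigma$ of circles of length $L$ and of compact connected oriented hyperbolic surfaces with non-empty geodesic boundary, such that:
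\begin{enumerate}
\item the shortest closed geodesics of $\Sigma$, circles and boundary curves included, have length $L$, and their union is the fat graph $\Gamma$;
\item $\chi(\Sigma)\geq-n$, and each boundary curve is freely homotopic to a closed walk in $\Gamma$ with at most $2n$ edges.
\end{enumerate}
It is \emph{essential} if the inclusion of each component of $\Gamma$ is $\pi_1$-injective.
\end{definition}

We regard a circle as an annulus of width zero with two boundary curves. Then $\Sigma$ has at most $n$ components and at most $3n$ boundary curves, each of length at most $2nL$.

\subsection{Existence}

The first lemma is a version of the plumbing construction of \cite{SG}.

\begin{lemma}\label{L:plumb}
A combinatorially admissible fat graph has an essential bordered realization.
\end{lemma}

\begin{proof}
Fix an admissible metric $\ell$. For a vertex of valence $2j$, take $2j$ equally spaced rays from a point of $\HH$. On each ray erect the perpendicular line at distance $r$ from the point. Fix $r$ so large that, at every vertex, these lines are pairwise ultraparallel. The \emph{vertex piece} is the region they bound.

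For an edge $e$, take the strip between two lines with a common perpendicular of length $L\ell(e)-2r$. Glue the strips to the vertex pieces as the fat graph prescribes, matching the feet of the perpendiculars. We get a complete hyperbolic surface that retracts onto $\Gamma$, in which the standard cycles are geodesics of length $L$. Circle components of $\Gamma$ are kept as circles of length $L$.

A closed curve homotopic to a cyclically reduced walk $w$ must cross the strips of the edges of $w$. So its length is at least
\[
\sum_{e\in w}(L\ell(e)-2r)\geq\Big(1-\frac{2r}{L\min_e\ell(e)}\Big)L\,\ell(w).
\]
If $w$ is not a standard cycle, then either it is one of finitely many non-standard cycles, or it splits at a repeated vertex into two walks that each contain a cycle. Hence $\ell(w)\geq1+\mu$ for a fixed $\mu>0$. For large $L$ all such curves are longer than $L$, and the convex core is the required realization.
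\end{proof}

\begin{lemma}\label{L:core}
Let $\Gamma$ be the systolic graph of a closed surface $S$. If all complementary regions are discs or annuli, then $S$ has genus at most $n$. Otherwise $\Gamma$ has a bordered realization.
\end{lemma}

\begin{proof}
Let $Y$ be the union of a regular neighbourhood of $\Gamma$ with the complementary discs and annuli. Then $\chi(Y)\geq\chi(\Gamma)\geq-n$, which settles the case $Y=S$.

Otherwise every component of $Y$ has boundary, none is a disc, and every component of $S\setminus Y$ has negative Euler characteristic. So the boundary curves of $Y$ are essential, and two of them are homotopic only if they bound an annulus component of $Y$. Replace them by geodesics, collapsing each annulus component to the systole it contains. The resulting subset $\Sigma\subset S$ contains every systole. Its boundary curves are homotopic to boundary curves of the regular neighbourhood, which traverse each edge at most twice. So $\Sigma$ is a bordered realization.
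\end{proof}

\subsection{Shortening the systole}

We use the following result of Basu and Roy \cite[Theorem 4]{BR}.

\begin{theorem}\label{T:ball}
Consider a subset of $\R^v$ defined by $s$ conditions, each of the form $P=0$ or $P\geq0$. Suppose the polynomials $P$ have degree at most $\Delta\geq2$ and integer coefficients of at most $h$ bits. Then each connected component of the set contains a point of norm at most $\exp\big((h+\log s)\Delta^{Cv}\big)$.
\end{theorem}

A bound of the same form holds if strict conditions $P>0$ are allowed. To see this, add one variable $u\geq0$ and replace each strict condition by $uP-1\geq0$.

\begin{proposition}\label{P:short}
If $\Gamma$ has a bordered realization, then it has one with systole at most $(\log n)^{Cn}$. If the first is essential, so is the second.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a bordered realization with systole $L$. We may assume that $L\geq30n^2$. Circle components can be given any length, so we leave them aside and adjust them at the end.

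Represent lines in $\HH$ by traceless real $2\times2$ matrices of determinant $-1$, on which $SL_2(\R)$ acts by conjugation. Two lines $U,U'$ are ultraparallel exactly when $|\tr UU'|>2$, and then $|\tr UU'|=2\cosh\operatorname{dist}(U,U')$. The axis of a hyperbolic element $w$ is a multiple of $w-w^{-1}$. Three pairwise crossing lines are concurrent exactly when their matrices are linearly dependent, that is, when the trace of their product is zero.

\subsection*{Generators} Apply Lemma~\ref{L:cut} to each component of $\Sigma$. Attach funnels and extend the arcs of $F$ to complete geodesics. This gives a fundamental region $\Omega\subset\HH$ for the component, bounded by pairwise ultraparallel lines $U_i$ and $a_iU_ia_i^{-1}$. The side pairings $a_i\in SL_2(\R)$ freely generate its fundamental group. Over all components there are at most $2n$ generators. Call the translates of the lines $U_i$ \emph{walls}. The tiling they define is dual to the Cayley tree. We claim:
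\begin{itemize}
\item[$(*)$] two walls separated by exactly $q-1$ other walls are at distance greater than $L$.
\end{itemize}
Indeed, the nearest point retraction onto the convex hull of the limit set maps each wall into itself and does not increase distances. So the common perpendicular of the two walls projects into $\Sigma$. There it meets $F$ exactly $q+1$ times, and Lemma~\ref{L:cut} applies.

\subsection*{Polynomials} Regard the entries of the $a_i$ and $U_i$, together with $\lambda=2\cosh(L/2)$, as variables. The variable $\lambda$ is shared by all components. Write inverses as adjugates, and consider the polynomials
\begin{gather*}
\det a_i-1,\qquad \det U_i+1,\qquad \lambda-2,\qquad (\tr w)^2-\lambda^2,\\
(\tr U_iwU_jw^{-1})^2-4,\qquad (\tr U_iwU_jw^{-1})^2-(\lambda^2-2)^2,\\
\tr\big((w_1-w_1^{-1})(w_2-w_2^{-1})(w_3-w_3^{-1})\big).
\end{gather*}
In each polynomial the indices belong to a single component, and $w,w_1,w_2,w_3$ range over the words of length at most $q+1$ in its generators.

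Consider the set on which each polynomial has the same sign ($+$, $-$ or $0$) as at our given point. Let $V$ be the connected component of this set containing that point. There are $O(n)$ variables. The degrees and bit sizes are $O(\log n)$, and there are $n^{O(\log n)}$ polynomials. By Theorem~\ref{T:ball}, some point of $V$ has $\log\lambda\leq(\log n)^{Cn}$.

It remains to show that each point of $V$ gives a realization of $\Gamma$ with systole $L'$, where $\lambda=2\cosh(L'/2)$. As $V$ is semi-algebraic and connected, we can move to that point along a path in $V$.

\subsection*{The surface persists} Along the path, the sides of $\Omega$ stay pairwise ultraparallel. By continuity they bound a region in the same cyclic order, and the $a_i$ pair them in the same way. By Poincar\'e's polygon theorem the group stays free and discrete, with no parabolic elements, and the quotient keeps its topological type.

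\subsection*{The systoles persist} Up to translation, two walls as in $(*)$ have the form $U_i$ and $wU_jw^{-1}$ with $|w|\leq q+1$. Since $\lambda^2-2=2\cosh L'$, property $(*)$ holds along the path with $L'$ in place of $L$.

The axis of a cyclically reduced word $w$ crosses $|w|$ walls in each period. So if $|w|\geq q$, its translation length exceeds $L'$. If $|w|<q$, the sign of $(\tr w)^2-\lambda^2$ is fixed. Hence the shortest closed geodesics have length $L'$ and lie in the same free homotopy classes as before.

\subsection*{The fat graph persists} The cyclic order of the endpoints at infinity of the lifts of systoles does not change. It determines which lifts cross, and the cyclic order of any lifts that pass through a common point.

Suppose three lifts are concurrent at some moment. Translate the common point into $\Omega$. An axis is never a wall, so all three lifts meet the interior of $\Omega$. They are therefore the axes of cyclically reduced words of length less than $q$. The corresponding triple trace vanishes on all of $V$, so the three lifts are concurrent at every moment.

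Thus crossing points along a lift never merge or separate, and their order is constant. The union of the systoles remains the fat graph $\Gamma$, and the homotopy class of its inclusion does not change. So the convex cores form a bordered realization, which is essential if $\Sigma$ was.
\end{proof}

\section{Capping}

We need the fact that every sufficiently large genus $g$ carries a closed hyperbolic surface with systole at least $c\log g$. See \cite{KS,LP}; Cai \cite{Cai} obtains $\log g-12\log\log g$.

\begin{proposition}\label{P:cap}
A bordered realization $\Sigma$ of $\Gamma$ with systole $L$ embeds isometrically in a closed hyperbolic surface with systolic graph $\Gamma$, of any prescribed genus $g\geq\exp(Cn(L+1))$.
\end{proposition}

\begin{proof}
Let $\beta_1,\dots,\beta_h$ be the boundary curves of $\Sigma$, where $h\leq3n$, and put $s=3nL$. For each $i$ choose a closed surface $Z_i$ with systole at least $s$. Its genus $g_i$ can be any integer larger than $Ce^{Cs}$.

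Let $\alpha_i$ be a shortest closed geodesic that is non-zero in $H_1(Z_i;\Z/2)$. It is simple, since otherwise it would split into two shorter loops, one of them non-zero in homology. So cutting $Z_i$ along $\alpha_i$ gives a connected surface $Z_i'$ with two boundary curves.

Let $\sigma$ be a geodesic arc in $Z_i'$ with ends on the boundary, not contained in the boundary. In $Z_i$ its ends divide $\alpha_i$ into two arcs, one possibly a point. With $\sigma$ these form two closed curves. Both are essential, as distinct geodesic arcs with the same ends are not homotopic. Their homology classes add up to $[\alpha_i]$, so one of them is at least as long as $\alpha_i$. The other has length at least $s$. Adding the two lengths gives
\begin{equation}\label{E:Z}
\operatorname{length}(\sigma)\geq s/2>L .
\end{equation}

Let $Y_i$ be the pair of pants whose boundary lengths are those of $\beta_i,\alpha_{i-1},\alpha_i$, with indices modulo $h$. A simple geodesic arc $\sigma$ in $Y_i$ from $\beta_i$ to itself, not contained in $\beta_i$, separates the other two boundary curves. With the two arcs of $\beta_i$ it forms curves homotopic to them. Hence
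\begin{equation}\label{E:Y}
\operatorname{length}(\sigma)\geq s-\tfrac12\operatorname{length}(\beta_i)\geq2nL>L .
\end{equation}

Glue $Y_1,Z_1',Y_2,Z_2',\dots,Y_h,Z_h'$ in a ring, and glue each $Y_i$ to $\Sigma$ along $\beta_i$. The result is a closed connected oriented surface $S$ of genus
\[
1+\sum_ig_i-\tfrac12(\chi(\Sigma)+h).
\]
By varying the $g_i$ we obtain every genus in the stated range.

A systole $\gamma$ of $S$ is simple and has length at most $L$. By \eqref{E:Z} and the choice of $Z_i$, it misses every $Z_i'$. By \eqref{E:Y}, and because a pair of pants has no simple closed geodesic in its interior, it misses the interior of every $Y_i$. So $\gamma\subset\Sigma$, and the systolic graph of $S$ is $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
Start from Lemma~\ref{L:plumb} for (1), and from Lemma~\ref{L:core} for (2). Then apply Propositions~\ref{P:short} and~\ref{P:cap}. In case (1), each component of $\Gamma$ is $\pi_1$-injective in $\Sigma$, hence in the closed surface, so no complementary region is a disc.
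\end{proof}

\section{Minimum genus}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Take $\Gamma$ and $Q$ from Proposition~\ref{P:barely}, and put $\epsilon=(\log n)^{-cn}<\frac14$. The thickening of $\Gamma$ has one boundary component and genus at most $n/2$. Gluing on a one-holed surface of any positive genus proves (1).

Suppose $\Gamma$ is the systolic graph of a closed surface $S$ of genus $g$ and systole $L$. The thickening has only one boundary component, so its first homology injects into that of $S$. Every cycle of $\Gamma$ is therefore essential in $S$. A non-standard cycle has a corner, so it is longer than $L$. Hence hyperbolic length divided by $L$ is an admissible metric $\ell$. Also $L\geq1$ by the collar lemma, since some systoles cross \cite{Bu}.

Let $B_1,B_2$ be the two halves of the standard cycle through the ends of $Q$. Both cycles $Q\cup B_i$ are non-standard, so $\ell(B_i)>1-\ell(Q)>\frac12-\epsilon$. As $\ell(B_1)+\ell(B_2)=1$, we get
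\[
\ell(B_i)>\tfrac14,\qquad \ell(Q\cup B_i)<1+2\epsilon\qquad(i=1,2).
\]

The path $Q$ consists of two geodesic segments, and one of them, say $\sigma$, has $\ell(\sigma)>\frac14$. At the end of $Q$ lying on $\sigma$, the angles that $\sigma$ makes with $B_1$ and $B_2$ add up to $\pi$. Choose $i$ so that the angle is at most $\pi/2$. Both sides of this corner have hyperbolic length at least $\frac14$. Replace a segment of length $\frac14$ on each side by the homotopic geodesic chord, whose length is at most $\operatorname{arccosh}(\cosh^2\frac14)<\frac38$. The new curve is still essential, so
\[
L\leq(1+2\epsilon)L-\tfrac18 .
\]
Thus $L\geq1/(16\epsilon)$. The area bound $L\leq2\log(4g-2)$ \cite[Lemma 5.2.1]{Bu} gives $g\geq\frac14\exp\big(1/(32\epsilon)\big)$. After decreasing $c$, this proves (2).
\end{proof}

\section{Recognizing systolic graphs}\label{S:hard}

To test combinatorial admissibility, maximize $\mu$ over the length functions in which edges have length at least $\mu$, standard cycles have length $1$, and other cycles have length at least $1+\mu$. The graph is combinatorially admissible exactly when this can be done with $\mu>0$. A shortest non-standard cycle can be found with one shortest path computation for each pair of non-opposite half-edges at a vertex. So the ellipsoid method \cite{GLS} solves this linear program in polynomial time.

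For the general problem we use pseudolines. A \emph{simple arrangement} is a family of $k\geq3$ simple arcs across a disc such that any two cross exactly once and no three meet. It is \emph{stretchable} if it is homeomorphic to an arrangement of straight chords. Deciding stretchability is NP-hard, and complete for the existential theory of the reals \cite{Mn,Sh}.

\begin{proof}[Proof of Theorem~\ref{T:hard}]
Given a simple arrangement $\mathcal A$, form a frame with $\mathcal P=\emptyset$ as follows. Take $k$ circles through a vertex $v$, in the cyclic order of the ends of the arcs of $\mathcal A$. The $j$th circle consists of an arc $I_j$ of base length $1/k$ centred at $v$ and an edge $\bar I_j$. Add a circle with edges $W,\bar W$, where $|W|=1/k$, and a circle with edges $W_1,\dots,W_k$ of base length $1/k$. The links are the pairs $(\bar I_j,W)$ and $(\bar W,W_j)$.

The values $\ell(W_j)=1/k$, $\ell(W)=1/k-\eta$ and $\ell(I_j)=1/k-2\eta$ give solutions close to the base metric. On the other hand, every solution has $\ell(I_j)<\ell(W)<1/k$.

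Let $\Gamma'$ be the fat graph of the frame, with a pendant loop added on each half of each bridge. It is combinatorially admissible by Lemma~\ref{L:frame}(2). Let $\Gamma$ be obtained from $\Gamma'$ by replacing a small disc around $v$ with $\mathcal A$. This construction takes polynomial time. We show that $\Gamma$ is a systolic graph if and only if $\mathcal A$ is stretchable.

Suppose $\Gamma$ is a systolic graph with systole $L$. Each test cycle crosses a pendant loop exactly once, so it is essential and hence longer than $L$. By Lemma~\ref{L:frame}(1), each arc of $\mathcal A$ is shorter than $L/k$. So every cycle in $\mathcal A$ is shorter than $L$, and is therefore null-homotopic. Thus $\mathcal A$ lifts to $k$ geodesic segments in $\HH$ with the same crossings in the same order. Extending them to lines creates no new crossing, since each pair already crosses. In the Klein model these lines are chords, so $\mathcal A$ is stretchable.

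Conversely, suppose $\mathcal A$ is stretchable. Use the Klein model to realize it by $k$ lines in $\HH$, and choose a point on each line. For large $r$, the $2k$ perpendiculars at distance $r$ from these points are pairwise ultraparallel, and they bound a region containing all the crossings. Use this region as the vertex piece of $v$ in the proof of Lemma~\ref{L:plumb} for $\Gamma'$. The length estimates there involve only the strips, so they are unchanged, and the shortest geodesics now form $\Gamma$. By Proposition~\ref{P:cap}, $\Gamma$ is the systolic graph of a closed surface.
\end{proof}

We have not determined whether $\log\log G(n)/(n\log\log n)$ has a limit. The graphs of Theorem~\ref{T:lower} have some vertices of large valence, and we have not proved the same lower bound for $4$-valent graphs.

\end{document}
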